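\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\tB}{\widetilde{\mathcal{B}}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\newcommand{\en}[2]{[#1\!:\!#2]}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{\Large\bf Tensor products and the Peter--Weyl decomposition\\
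for extremal weight crystals\\
over quantum Kac--Moody algebras of indefinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether the crystal generated by an extremal element is determined by
its weight, as it is in the known decompositions of tensor products in finite,
affine and infinite rank affine types. For every indefinite Kac--Moody algebra
of rank two we prove that it is. This gives a Peter--Weyl decomposition of the
crystal of the modified quantized enveloping algebra, and a
Littlewood--Richardson rule for the tensor product of a highest and a lowest
weight crystal. In every rank at least three we give explicit Cartan matrices
for which the answer is negative. The positive results rest on a comparison
theorem for root operators, valid for all symmetrizable Kac--Moody algebras,
which yields a version of Littelmann's isomorphism theorem for paths whose
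endpoint is an arbitrary integral weight.
\end{abstract}

\section{Introduction.}

Let $\Fg$ be a symmetrizable Kac--Moody algebra with weight lattice $P$ and Weyl
group $W$. Kashiwara \cite{Kas94} attached to each $\lambda\in P$ an extremal
weight module over $U_q(\Fg)$ with crystal basis $\CB(\lambda)$. We write
$\CB_0(\lambda)$ for the connected component of its generator $u_\lambda$. In the
infinite rank affine types, tensor products of these crystals were decomposed by
Kwon \cite{Kw} in type $A$, by Lecouvey \cite{Lec} at level zero, and by Naito and
Sagaki \cite{NS} in types $B_\infty$, $C_\infty$, $D_\infty$ at nonnegative levels.
The argument of \cite{NS} rests on one principle: the crystal generated by an
extremal element depends only on the weight of that element \cite[\S3.4]{NS}. For
dominant weights this is Littelmann's isomorphism theorem \cite{Lit}.

For general $\Fg$, the natural place to test the principle is the crystal $\tB$ of
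the modified quantized enveloping algebra. Its components are those of the products
$\CB(\xi)\otimes\CB(-\eta)$ with $\xi,\eta$ dominant, and each of them contains an
extremal element \cite{Kas94}. Nakashima \cite[\S4.3]{Nak} singled out three
conditions which imply a Peter--Weyl decomposition of $\tB$. Two of them are the
following.
\begin{itemize}
\item[(C1)] If $b\in\tB$ is extremal of weight $\lambda$, then there is an
isomorphism from $\CB_0(\lambda)$ onto the component of $b$ which sends $u_\lambda$
to $b$.
\item[(C3)] The extremal elements of $\CB_0(\lambda)$ form a single $W$-orbit.
\end{itemize}
In affine type, the Peter--Weyl decomposition was conjectured by Kashiwara, and proved
by Nakashima \cite{Nak} for $\widehat{\mathfrak{sl}}_2$ and by Beck and Nakajima
\cite[Theorem~4.18]{BN} in general. In indefinite type, the results known to us concern
single crystals $\CB(\lambda)$ in rank two. Sagaki and Yu \cite{SY} gave a path model,
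and proved (C3), for $\lambda=\Lambda_1-\Lambda_2$; Hiasa \cite{H1,H2} studied general
$\lambda$. As far as we know, (C1) has not been decided for any Cartan matrix of
indefinite type.

We show that both answers occur. Our first main result (Theorems~\ref{thm:C1},
\ref{thm:LR} and \ref{thm:PW}) says that (C1) and (C3) hold for every indefinite $\Fg$
of rank two, and that consequently
\[
\tB\cong\bigsqcup_{\nu\in P/W}\CB_0(\nu)\times\CB(-\nu),\qquad
\CB(\xi)\otimes\CB(-\eta)\cong\bigsqcup_{\nu\in P/W}\CB_0(\nu)^{\oplus m^{\nu}_{\xi,\eta}}.
\]
The multiplicity $m^\nu_{\xi,\eta}$ counts the concatenations of two
Lakshmibai--Seshadri (LS) paths which end at $\nu$ and satisfy explicit linear
inequalities. When $\nu$ lies outside the Tits cone and its negative, these
inequalities have irrational slopes.

Our second main result (Theorem~\ref{thm:fail}) says that (C1) and (C3) both fail if
$\Fg$ has rank at least three and all off-diagonal Cartan entries equal $-a$, where
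$a\ge3$. For example, let the rank be three and $a=3$. In the basis of fundamental
weights, $\CB_0(73,-80,-134)$ contains an extremal element of weight $(47,4,-20)$, and
these two weights have different norms. Thus rank two is the largest rank in which
the principle holds for all Cartan matrices. We do not classify the matrices of higher
rank for which it holds. We also do not decide whether every component of $\tB$ is
abstractly isomorphic to some $\CB_0(\nu)$.

The methods of \cite{NS} and \cite{BN} use, respectively, a reduction to finite type
and the loop structure of $\Fg$, and neither is available here. We prove instead that
root operators are monotone (Theorem~\ref{thm:comp}): as long as two paths behave
alike, the higher path is the one with the smaller values of $\ve_j$. A path squeezed
between two paths which behave like $u_\lambda$ therefore generates a quotient of
$\CB_0(\lambda)$ (Theorem~\ref{thm:isom}). These two statements hold for all
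symmetrizable $\Fg$. Their proofs combine the geometric lifting of root operators
\cite{BK,BBO,Ch} with the positivity supplied by cyclotomic quiver Hecke algebras
\cite{KK}.

In \S\ref{sec:not} we fix notation and collect the facts that we quote. The
isomorphism theorem is in \S\ref{sec:isom}. Rank two is treated in \S\ref{sec:two},
and higher rank in \S\ref{sec:three}. The proof of Theorem~\ref{thm:comp} is
postponed to \S\ref{sec:proof}.

\section{Basic notation and known results.}\label{sec:not}

\subsection{Extremal weight crystals.}
Let $I$ be the finite index set, $\alpha_i$ the simple roots, $h_i$ the simple
coroots, $r_i$ the simple reflections, and $a_{ij}=\pair{\alpha_j}{h_i}$. Both the
simple roots and the simple coroots are linearly independent, and $P$ contains
fundamental weights. Let $P_+$ be the set of dominant weights, and put
$\lambda_i=\pair{\lambda}{h_i}$. Tensor products of crystals follow Kashiwara's
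convention.

For $b$ of weight $\lambda$, put $S_ib=f_i^{\lambda_i}b$ if $\lambda_i\ge0$, and
$S_ib=e_i^{-\lambda_i}b$ otherwise. These involutions generate the action
$w\mapsto S_w$ of $W$. The element $b$ is \emph{extremal} if every element
$b'=S_{i_n}\cdots S_{i_1}b$, $n\ge0$, satisfies $\ve_i(b')\vp_i(b')=0$ for all $i$.
A \emph{monomial} is a product $X$ of operators $e_i$ and $f_i$. We write $X^{-1}$ for
the monomial which undoes $X$.

We use the following results of \cite{Kas94}; see also \cite[\S\S2--3]{Kas02}.
\begin{itemize}
\item[(a)] We have $\tB=\bigsqcup_{\lambda\in P}\CB^\lambda$, where
$\CB^\lambda=\CB(\infty)\otimes\CT_\lambda\otimes\CB(-\infty)$. There is an involution
$*$ of $\tB$ such that $b\in\CB^\lambda$ if and only if $\wt b^*=-\lambda$. The
operators $*e_i*$ and $*f_i*$ commute with all $e_j$ and $f_j$.
\item[(b)] We have $\CB(\lambda)=\{b\in\CB^\lambda\mid b^*\text{ is extremal}\}$ and
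$u_\lambda=u_\infty\otimes t_\lambda\otimes u_{-\infty}$. For $w\in W$ there is an
isomorphism $\CB(\lambda)\cong\CB(w\lambda)$ which sends $S_wu_\lambda$ to
$u_{w\lambda}$.
\item[(c)] For $\xi,\eta\in P_+$, the crystal $\CB(\xi)\otimes\CB(-\eta)$ is a union of
components of $\CB^{\xi-\eta}$, and $u_\xi\otimes u_{-\eta}=u_{\xi-\eta}$. Every
component of $\tB$ lies in such a product.
\item[(d)] Every component of $\tB$ contains an extremal element
\cite[Corollary~9.3.3]{Kas94}.
\end{itemize}

\subsection{Paths and root operators.}
A path is a continuous piecewise linear map $\pi\colon[0,1]\to\BR\otimes P$ with
$\pi(0)=0$. It is considered up to weakly increasing reparametrization, and its weight
is $\pi(1)$. Put
\[
H_i(t)=H_i^\pi(t)=\pair{\pi(t)}{h_i},\qquad
\ve_i(\pi)=-\min H_i,\qquad \vp_i(\pi)=H_i(1)+\ve_i(\pi).
\]
Littelmann's root operators \cite{Lit} are given by
\begin{align}
(e_i^c\pi)(t)&=\pi(t)+\max\Bigl\{0,\ c-\ve_i(\pi)-\min_{s\le t}H_i(s)\Bigr\}\alpha_i
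&&(0\le c\le\ve_i(\pi)),\label{eq:e}\\
(f_i^c\pi)(t)&=\pi(t)-\min\Bigl\{c,\ \ve_i(\pi)+\min_{s\ge t}H_i(s)\Bigr\}\alpha_i
&&(0\le c\le\vp_i(\pi)).\label{eq:f}
\end{align}
The duality $\pi^\vee(t)=\pi(1-t)-\pi(1)$ interchanges $e_i^c$ and $f_i^c$. Extremal
paths with endpoint in $P$ are defined as above.

Let $C(\pi)$ be the set of paths $X\pi$, where $X$ is a monomial, and let
$\pi_\lambda(t)=t\lambda$. For $\xi\in P_+$, the set $C(\pi_{\pm\xi})$ consists of the
LS paths of shape $\pm\xi$ and is isomorphic to $\CB(\pm\xi)$ \cite{J,Kas96}.
Concatenation $*$ of paths corresponds to the tensor product of crystals \cite{Lit}.
By (c), every component of a finite tensor product of crystals $\CB(\lambda)$
therefore has the form $C(\pi)$. In particular,
\begin{equation}\label{eq:top}
\CB_0(\lambda)\cong C(\pi_\xi*\pi_{-\eta})\qquad
\text{for all }\xi,\eta\in P_+\text{ with }\xi-\eta=\lambda.
\end{equation}

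\subsection{Profiles.}\label{subsec:prof}
Let $\CB_i=\{b_i(x)\mid x\in\BZ\}$ be the elementary crystal, with
$\wt b_i(x)=x\alpha_i$ and $\ve_i(b_i(x))=-x$. Given $\lambda\in P$, indices
$i_1,\dots,i_n$ and integers $H_1,\dots,H_n$, there is a unique element
\[
u_\infty\otimes b_{i_1}(x_1)\otimes\cdots\otimes b_{i_n}(x_n)\otimes t_\mu\otimes u_{-\infty}
\]
of weight $\lambda$ such that $H_k=x_k+\sum_{l<k}a_{i_ki_l}x_l$ for all $k$. We call it
a \emph{profile} and denote it by $\en{i_1}{H_1}\cdots\en{i_n}{H_n}$. Its $k$-th entry
has \emph{color} $i_k$ and \emph{height} $H_k$. The empty profile is $u_\lambda$. These
are the coordinates of \cite{Kas93,NZ}, after a linear change.

There are strict embeddings $\CB(\infty)\to\CB(\infty)\otimes\CB_i$ and
$\CB(-\infty)\to\CB_i\otimes\CB(-\infty)$, which send $u_\infty$ to
$u_\infty\otimes b_i(0)$ and $u_{-\infty}$ to $b_i(0)\otimes u_{-\infty}$
\cite[Theorem~2.2.1]{Kas93}. Hence adding an entry $\en{i}{0}$ at the left end, or
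$\en{i}{\lambda_i}$ at the right end, induces an isomorphism of components. We add and
delete such entries freely. The tensor product rule then reads as follows.
\begin{itemize}
\item $-\ve_i$ is the minimum of $0$, $\lambda_i$ and the heights of color $i$.
\item If $\vp_i>0$, add $\en i0$ on the left. Then $f_i$ lowers by $1$ the last entry
of least height among those of color $i$, and subtracts $a_{ji}$ from every later
height of color $j$, for all $j\in I$.
\item If $\ve_i>0$, add $\en i{\lambda_i}$ on the right. Then $e_i$ raises by $1$ the
first entry of least height among those of color $i$, and adds $a_{ji}$ to every later
height of color $j$, for all $j\in I$.
\end{itemize}
Put
\[
n_i(k)=\min\{\lambda_i,\ H_l\ (l>k,\ i_l=i)\},\qquad
p_i(k)=\min\{0,\ H_l\ (l<k,\ i_l=i)\}.
\]
If $\ve_i=0$, then $S_i$ is obtained by adding $\en i0$ on the left and replacing
\begin{equation}\label{eq:S}
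H_k\ \longmapsto\
\begin{cases}
H_k-a_{i_ki}\,n_i(k)&\text{if }i_k\ne i,\\
H_k-n_i(k)-\min\{H_k,n_i(k)\}&\text{if }i_k=i.
\end{cases}
\end{equation}
If $\vp_i=0$, then $S_i$ is obtained by adding $\en i{\lambda_i}$ on the right and
using \eqref{eq:S} with $p_i$ in place of $n_i$.

\section{An isomorphism theorem for arbitrary weights.}\label{sec:isom}

\subsection{Comparison of paths.}
For a word $\bi=(i_1,\dots,i_n)$ and a path $\pi$, put
\[
m_\bi(\pi)=\min_{0\le t_1\le\cdots\le t_n\le1}\ \sum_{k=1}^nH^\pi_{i_k}(t_k).
\]
We write $\pi\ge\pi'$ if $\pi(1)=\pi'(1)$ and $m_\bi(\pi)\ge m_\bi(\pi')$ for all words
$\bi$. This holds, for example, if the endpoints agree and $H_i^\pi\ge H_i^{\pi'}$
pointwise for all $i$, in some parametrizations.

\begin{thm}\label{thm:comp}
Let $\pi\ge\pi'$. Let $X=x_n\cdots x_1$ be a monomial defined on both paths, with
$x_k\in\{e_{i_k},f_{i_k}\}$. Suppose that
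\[
\ve_{i_k}(x_{k-1}\cdots x_1\pi)=\ve_{i_k}(x_{k-1}\cdots x_1\pi')\qquad(1\le k\le n).
\]
Then $\ve_j(X\pi)\le\ve_j(X\pi')$ for every $j\in I$.
\end{thm}

The proof occupies \S\ref{sec:proof}. Note that the statement involves only the Cartan
matrix and the functions $H_i$.

\begin{lem}\label{lem:max}
Let $\lambda=\xi-\eta$ with $\xi,\eta\in P_+$. Then $\pi_\lambda\ge\pi$ and
$\pi_\xi*\pi_{-\eta}\ge\pi$ for every path $\pi$ with endpoint $\lambda$.
\end{lem}

\begin{proof}
Taking each $t_k$ in $\{0,1\}$ gives
$m_\bi(\pi)\le\min_{0\le k\le n}\sum_{l>k}\lambda_{i_l}$. Equality holds for
$\pi_\lambda$, because a linear function on a simplex takes its minimum at a vertex. It
holds for $\pi_\xi*\pi_{-\eta}$, because $H_i\ge0$ on the first segment and
$H_i\ge\lambda_i$ on the second.
\end{proof}

\subsection{Isomorphism theorem.}
\begin{dfn}
A path $\pi$ with endpoint $\lambda\in P$ is \emph{equivalent to $u_\lambda$} if
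$\ve_i(X\pi)=\ve_i(Xu_\lambda)$ for all $i$ and all monomials $X$ defined on
$u_\lambda$.
\end{dfn}
For such a path, a monomial is defined on $\pi$ exactly when it is defined on
$u_\lambda$. In particular, $\pi$ is extremal.

\begin{thm}\label{thm:isom}
Let $\lambda\in P$. Suppose that $\pi\ge\pi'$ for some path $\pi'$ equivalent to
$u_\lambda$. Then $\pi$ is equivalent to $u_\lambda$, and $Xu_\lambda\mapsto X\pi$ is a
well-defined surjective map $\CB_0(\lambda)\to C(\pi)$ which commutes with all $e_i$
and $f_i$.
\end{thm}

\begin{proof}
Let $\pi^+=\pi_\xi*\pi_{-\eta}$ be as in \eqref{eq:top}, so that
$\pi^+\ge\pi\ge\pi'$. By induction on the length of $X$, Theorem~\ref{thm:comp} gives
$\ve_j(X\pi^+)\le\ve_j(X\pi)\le\ve_j(X\pi')$. Both outer terms equal
$\ve_j(Xu_\lambda)$. Hence $\pi$ is equivalent to $u_\lambda$.

It remains to show that $Xu_\lambda=u_\lambda$ implies $X\pi=\pi$. Parametrize $\pi$ so
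that it is constant on $[0,\frac13]$ and on $[\frac23,1]$. Parametrize $\pi^+$ so that
it equals $\xi$ on $[\frac13,\frac23]$, and take $\xi$ so large that
$H_j^{\pi^+}\ge H_j^\pi$ pointwise for all $j$. Write
\[
X\pi=\pi+\sum_jz_j\alpha_j,\qquad X\pi^+=\pi^++\sum_jz_j^+\alpha_j .
\]
Since $X$ fixes $u_\xi\otimes u_{-\eta}$, each $z_j^+$ vanishes on $[\frac13,\frac23]$.
Each $z_j$ vanishes outside $(\frac13,\frac23)$.

\smallskip\noindent\textbf{Claim.} \emph{We have $z_i\ge0$ for all $i$.}

\smallskip\noindent\emph{Proof of Claim.}
Fix $i\in I$ and $t_0\in(\frac13,\frac23)$. Enlarge the Dynkin diagram by a node $0$
joined to $i$ by a simple edge; the new Cartan matrix is symmetrizable. Extend both
$\pi$ and $\pi^+$ by the same function
\[
H_0(t)=-R\max\{0,\ 1-|t-t_0|/\rho\},
\]
where $R>\max z_i$ and $\rho>0$ is small. The monomial $X$ changes $H_0$ into $H_0-z_i$
and $H_0-z_i^+$, respectively. Theorem~\ref{thm:comp}, applied to the enlarged diagram
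with $j=0$, gives
\[
R\le\max(z_i^+-H_0)\le\max(z_i-H_0).
\]
Hence $z_i(t)\ge0$ for some $t$ with $|t-t_0|\le\rho$. Letting $\rho\to0$ proves the
claim.

\smallskip
The path $X\pi$ is equivalent to $Xu_\lambda=u_\lambda$, and $X^{-1}$ fixes
$u_\lambda$. The claim for $X\pi$ and $X^{-1}$ gives $-z_i\ge0$. Thus $X\pi=\pi$.
\end{proof}

\begin{cor}\label{cor:straight}
Let $\lambda\in P$. If $\pi\ge\pi_\lambda$, then the conclusions of
Theorem~\ref{thm:isom} hold for $\pi$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:max} we have $\pi\ge\pi_\lambda\ge\pi_\xi*\pi_{-\eta}$. The last path
is equivalent to $u_\lambda$.
\end{proof}

\begin{rem}\label{rem:dom}
Suppose that $\lambda\in P_+$ and all $H_i^\pi\ge0$, or that $\lambda\in-P_+$ and all
$H_i^\pi\ge\lambda_i$. Then $\pi\ge\pi_\lambda$. The map $\CB(\lambda)\to C(\pi)$ is
then bijective, because $u_\lambda$ is the only element of $\CB(\lambda)$ of weight
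$\lambda$. This is Littelmann's isomorphism theorem.
\end{rem}

\section{Decomposition into connected components in rank two.}\label{sec:two}

In this section $I=\{1,2\}$, $a_{12}=-a_1$, $a_{21}=-a_2$, and $a_1a_2>4$.

\subsection{Weights outside the Tits cone.}
We write a real weight $\lambda$ as $(\lambda_1,\lambda_2)$. Let $0<\kappa_-<\kappa_+$
be the two roots of $a_1\kappa^2-a_1a_2\kappa+a_2=0$; they are irrational. Put
\[
\zeta_+=(1,-\kappa_-),\qquad\zeta_-=(1,-\kappa_+),\qquad\theta=a_1\kappa_+-1>1 .
\]
A direct computation gives
\begin{equation}\label{eq:zeta}
r_1\zeta_\pm=-\zeta_\mp,\qquad r_2\zeta_\pm=-\theta^{\mp1}\zeta_\mp .
\end{equation}
Let $\CK=(\BR_{\ge0}\zeta_++\BR_{\ge0}\zeta_-)\setminus\{0\}$. Each $\mu\in\CK$ has
$\mu_1>0>\mu_2$, and $r_1\CK=r_2\CK=-\CK$. By \eqref{eq:zeta}, $W$ acts freely on
$\CK\cup-\CK$. The Tits cone consists of $0$ and the open cone spanned by $\zeta_+$ and
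$-\zeta_-$. Hence each nonzero $W$-orbit in $P$ meets exactly one of $P_+$, $-P_+$ and
$\CK$. We choose the representatives $P/W$ in these three sets.

For $k\in\BZ$, let $i_k=1$ if $k$ is odd and $i_k=2$ if $k$ is even. Define $w_k\in W$
by $w_0=1$ and $w_k=r_{i_k}w_{k-1}$. Then
\begin{equation}\label{eq:sign}
\pair{w_{k-1}\mu}{h_{i_k}}>0>\pair{w_k\mu}{h_{i_k}}\qquad(\mu\in\CK).
\end{equation}

\subsection{The lowest extremal path.}
Fix $\lambda\in\CK\cap P$, and write $\lambda=\lambda^-+\lambda^+$ with
$\lambda^\pm\in\BR_{>0}\zeta_\pm$. Put $\gamma=\pi_{\lambda^-}*\pi_{\lambda^+}$. This
path traces the graph, over $[0,\lambda_1]$, of the decreasing function
\[
F_\lambda(x)=\max\{-\kappa_+x,\ \lambda_2-\kappa_-(x-\lambda_1)\}.
\]

A \emph{folding} of $\gamma$ is a weakly decreasing sequence $(\tau_k)_{k\in\BZ}$ in
$[0,1]$ with $\tau_k=1$ for $k\ll0$ and $\tau_k=0$ for $k\gg0$. It defines a path
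$\sigma$ whose derivative on $(\tau_{k+1},\tau_k)$ is $w_k\gamma'$. The folding is
\emph{gapless} if $\tau_{k+1}=\tau_k$ occurs only when this value is $0$ or $1$. The
path $\gamma$ itself is a gapless folding, with $\tau_0=1$ and $\tau_1=0$. For the
straight line in place of $\gamma$, results of the following kind are in \cite{SY,H1}.

\begin{lem}\label{lem:fold}
There is an isomorphism $C(\gamma)\cong\CB_0(\lambda)$ which sends $\gamma$ to
$u_\lambda$. Every path in $C(\gamma)$ is a gapless folding of $\gamma$.
\end{lem}

\begin{proof}
Let $\sigma$ be a folding, and put $H_k=\pair{\sigma(\tau_k)}{h_{i_k}}$. Listing the
entries $\en{i_k}{H_k}$ in decreasing order of $k$ gives a profile of weight
$\sigma(1)$, padded at both ends as in \S\ref{subsec:prof}. The profile of $\gamma$ is
$u_\lambda$. By \eqref{eq:sign}, the function $H^\sigma_{i_k}$ strictly decreases on
$[\tau_{k+1},\tau_k]$ and strictly increases on $[\tau_k,\tau_{k-1}]$. Hence $\sigma$
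and its profile have the same $\ve_i$ and $\vp_i$. Moreover, the $H_k$ determine the
$\tau_k$, by descending induction on $k$.

Suppose that $\sigma$ is gapless, that all $H_k$ are integers, and that
$\vp_i(\sigma)>0$. Let $k$ be the smallest index of color $i$ at which $H_k$ is least.
Then $\tau_k<1$ and $H_{k-2}\ge H_k+1$. Therefore
\[
H_i^\sigma(\tau_{k-1})\ge H_{k-2}\ge H_k+1,
\]
so $\tau_{k-1}>\tau_k$. Let $\tau\in(\tau_k,\tau_{k-1}]$ be the time at which
$H_i^\sigma=H_k+1$. If $\tau=\tau_{k-1}$, then the first inequality above is an
equality. In that case $\tau_{k-2}=\tau_{k-1}$, and so $\tau=1$ by gaplessness.

After the time $\tau$ we have $H_i^\sigma\ge H_k+1$. Thus $f_i$ reflects exactly the
piece $[\tau_k,\tau]$. It follows that $f_i\sigma$ is the folding in which $\tau_k$ is
replaced by $\tau$, and this folding is gapless. Its profile arises by lowering $H_k$
by $1$ and subtracting $a_{ji}$ from each later height of color $j$. This is the action
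of $f_i$ on the profile of $\sigma$.

The argument for $e_i$ is symmetric. Hence passing to profiles is an isomorphism from
$C(\gamma)$ onto the component of $u_\lambda$.
\end{proof}

\begin{prop}\label{prop:ext}
For a path $\pi$ with endpoint $\lambda\in\CK\cap P$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\pi$ is extremal;
\item[\rm(ii)] $H_2^\pi(s)\ge F_\lambda(H_1^\pi(t))$ whenever $0\le s\le t\le1$;
\item[\rm(iii)] $\pi\ge\gamma$;
\item[\rm(iv)] $\pi$ is equivalent to $u_\lambda$.
\end{itemize}
\end{prop}

\begin{proof}
(i)$\Rightarrow$(ii). For $k\ge0$, put $\sigma_k=S_{w_k}\pi$. Fix $k$, and put
$i=i_{k+1}$ and $j=i_k$. By \eqref{eq:sign} and extremality,
$\ve_i(\sigma_k)=\ve_j(\sigma_{k+1})=0$. Let $H$ and $H'$ denote the height functions
of $\sigma_k$ and $\sigma_{k+1}$, and let $n(s)=\min_{t\ge s}H_i(t)$. By \eqref{eq:f},
\[
H_i'=H_i-2n,\qquad H_j'=H_j+|a_{ji}|\,n .
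\]
Say that $\sigma_k$ \emph{admits} a number $\kappa\ge0$ if $H_j(s)+\kappa H_i(t)\ge0$
for all $s\le t$. Since $H_j'\ge0$, the path $\sigma_k$ admits $|a_{ji}|$.

Suppose that $\sigma_{k+1}$ admits some $\kappa\ge1/|a_{ji}|$. Given $s$, let $s'\le s$
be the last time at which $H_i(s')=n(s)$. Then $n(s')=n(s)$, so $H_i'(s')=-n(s)$. Hence
\[
0\le H_i'(s')+\kappa H_j'(s)=-n(s)+\kappa\bigl(H_j(s)+|a_{ji}|\,n(s)\bigr).
\]
Thus $\sigma_k$ admits $|a_{ji}|-1/\kappa$.

Consider the map $\kappa\mapsto a_2-1/(a_1-1/\kappa)$. It is increasing on
$[\kappa_+,\infty)$, preserves this interval, and has $\kappa_+$ as its only fixed point
there. On this interval $a_1-1/\kappa\ge1/\kappa_->1/a_2$. The iterates of $a_2$
therefore decrease to $\kappa_+$, and $\pi=\sigma_0$ admits each of them. So
\begin{equation}\label{eq:E1}
H_2^\pi(s)+\kappa_+H_1^\pi(t)\ge0\qquad(s\le t).
\end{equation}
Now apply this to $\pi^\vee$, with the two colors interchanged. The constant
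$\kappa_+$ is replaced by $a_1-1/\kappa_+=1/\kappa_-$, and we obtain
\begin{equation}\label{eq:E2}
H_2^\pi(s)-\lambda_2+\kappa_-(H_1^\pi(t)-\lambda_1)\ge0\qquad(s\le t).
\end{equation}
Together, \eqref{eq:E1} and \eqref{eq:E2} are (ii).

(ii)$\Rightarrow$(iii). Taking $s=0$ gives $H_1^\pi\ge0$. Hence
$x(s)=\min_{t\ge s}H_1^\pi(t)$ increases continuously from $0$ to $\lambda_1$. We have
$H_1^\pi(s)\ge x(s)$ and $H_2^\pi(s)\ge F_\lambda(x(s))$. The path
$s\mapsto(x(s),F_\lambda(x(s)))$ is a reparametrization of $\gamma$, so $\pi\ge\gamma$.

(iii)$\Rightarrow$(iv) follows from Lemma~\ref{lem:fold} and Theorem~\ref{thm:isom}.
The implication (iv)$\Rightarrow$(i) is clear.
\end{proof}

\begin{rem}
The slopes $\kappa_\pm$ are those of the isotropic lines. They also govern Hiasa's
polyhedral realization \cite{H2} of $\CB(\lambda)$.
\end{rem}

\subsection{Conditions (C1) and (C3).}
\begin{thm}\label{thm:C1}
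Let $\Fg$ be of rank two and indefinite type, and let $\lambda\in P$.

{\rm(1)} The extremal elements of $\CB_0(\lambda)$ are the $S_wu_\lambda$, $w\in W$.
Only $u_\lambda$ among them has weight $\lambda$.

{\rm(2)} If $\pi$ is an extremal path with endpoint $\lambda$, then there is an
isomorphism $\CB_0(\lambda)\cong C(\pi)$ which sends $u_\lambda$ to $\pi$.
\end{thm}

\begin{proof}
By (b), we may replace $\lambda$ and $\pi$ by $w\lambda$ and $S_w\pi$.

Suppose first that $\lambda\in\pm P_+$. Then (2) is Remark~\ref{rem:dom}. Every weight
of $\CB(\lambda)$ is conjugate to an element of $\pm P_+$. So an extremal element is
conjugate to the highest (or lowest) weight element, which proves (1).

Now let $\lambda\in\CK$. To prove (1), let $\sigma\in C(\gamma)\cong\CB_0(\lambda)$ be
extremal, with endpoint $\mu$. If $W\mu$ met $\pm P_+$, then $C(\gamma)$ would be a
highest or lowest weight crystal, and so could not have the weight $\lambda$. Replacing
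$\sigma$ by $S_1\sigma$ if necessary, we may therefore assume that $\mu\in\CK$.

By Lemma~\ref{lem:fold}, $\sigma$ is a gapless folding $(\tau_k)$. Consider the times
at which $\gamma$ has direction $\zeta_-$. By \eqref{eq:zeta}, $\sigma$ then has
direction $\zeta_-$ on the pieces with $k$ even, and $-\zeta_+$ on the pieces with $k$
odd. So the function $H_2^\sigma+\kappa_+H_1^\sigma$ is constant on the even pieces and
strictly decreasing on the odd ones. It starts at $0$, and it is nonnegative by
\eqref{eq:E1}. Hence no odd piece occurs at these times.

At the remaining times, $\sigma$ has direction $\zeta_+$ on the even pieces and
$-\zeta_-$ on the odd ones. The function $H_2^\sigma+\kappa_-H_1^\sigma$ is constant on
the former and strictly increasing on the latter. By \eqref{eq:E2} it takes its minimum
at $t=1$. Again no odd piece occurs.

By gaplessness, the set $\{k\mid\tau_{k+1}<\tau_k\}$ is an interval. It contains no odd
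number, so it consists of a single $k$. Thus $\sigma=w_k\gamma=S_{w_k}\gamma$. Since
$W$ acts freely on $W\lambda$, this proves (1).

For (2), Proposition~\ref{prop:ext} and Theorem~\ref{thm:isom} give a surjection
$Xu_\lambda\mapsto X\pi$. Suppose that $X\pi=Y\pi$. Then $Y^{-1}X$ fixes the extremal
path $\pi$. Since $\pi$ is equivalent to $u_\lambda$, the element $Y^{-1}Xu_\lambda$ is
extremal of weight $\lambda$. By (1) it equals $u_\lambda$, and so
$Xu_\lambda=Yu_\lambda$.
\end{proof}

\subsection{The decomposition theorems.}
Let $\nu\in P/W$. By Proposition~\ref{prop:ext} and Remark~\ref{rem:dom}, a path $\pi$
with endpoint $\nu$ is extremal if and only if
\begin{equation}\label{eq:rule}
\begin{cases}
H_i^\pi(t)\ge0\ \text{ for all }i,t,&\text{if }\nu\in P_+,\\
H_i^\pi(t)\ge\nu_i\ \text{ for all }i,t,&\text{if }\nu\in-P_+,\\
H_2^\pi(s)\ge F_\nu(H_1^\pi(t))\ \text{ for all }s\le t,&\text{if }\nu\in\CK.
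\end{cases}
\end{equation}

\begin{thm}\label{thm:LR}
Let $\Fg$ be of rank two and indefinite type.

{\rm(1)} The crystals $\CB_0(\nu)$, $\nu\in P/W$, are pairwise non-isomorphic. In any
finite tensor product of extremal weight crystals, each component which contains an
extremal element is isomorphic to one of them. The multiplicity of $\CB_0(\nu)$ is the
number of extremal elements of weight $\nu$.

{\rm(2)} For $\xi,\eta\in P_+$ we have
\[
\CB(\xi)\otimes\CB(-\eta)\cong\bigsqcup_{\nu\in P/W}\CB_0(\nu)^{\oplus m^\nu_{\xi,\eta}}.
\]
Here $m^\nu_{\xi,\eta}$ is the (possibly infinite) number of pairs $(\pi_1,\pi_2)$ of LS
paths of shapes $\xi$ and $-\eta$ such that $\pi_1*\pi_2$ ends at $\nu$ and satisfies
\eqref{eq:rule}.

{\rm(3)} Every $\CB(\lambda)$ is a disjoint union of crystals $\CB_0(\nu)$. The
multiplicity of $\CB_0(\nu)$ in $\CB(\lambda)$ equals that of $\CB_0(-\lambda)$ in
$\CB(-\nu)$.
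\end{thm}

\begin{proof}
The components in question are of the form $C(\pi)$, so (1) follows from
Theorem~\ref{thm:C1}. By (c) and (d), every component in (2) and (3) contains an
extremal element. Part (2) now follows from \eqref{eq:rule}. By (a) and (b), the
involution $*$ maps the extremal elements of weight $\nu$ in $\CB(\lambda)$ bijectively
onto the extremal elements of weight $-\lambda$ in $\CB(-\nu)$. This proves (3).
\end{proof}

\begin{thm}\label{thm:PW}
Let $\Fg$ be of rank two and indefinite type. The map
\[
\bigsqcup_{\nu\in P/W}\CB_0(\nu)\times\CB(-\nu)\longrightarrow\tB,\qquad
(Xu_\nu,\ b)\longmapsto X(b^*),
\]
is well defined and bijective. It carries the operators $e_i,f_i$ on the first factor
to $e_i,f_i$, and those on the second factor to $*e_i*$, $*f_i*$.
\end{thm}

\begin{proof}
By (a) and (b), the map $b\mapsto b^*$ is a bijection from $\CB(-\nu)$ onto the set of
extremal elements of weight $\nu$ in $\tB$. By (d) and Theorem~\ref{thm:C1}, each
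component of $\tB$ contains exactly one extremal element whose weight $\nu$ lies in
$P/W$. The map $Xu_\nu\mapsto X(b^*)$ is an isomorphism from $\CB_0(\nu)$ onto the
component of $b^*$. This proves bijectivity. The last assertion follows from the
commutation statement in (a).
\end{proof}

\section{The case of rank at least three.}\label{sec:three}

In this section $I=\{1,\dots,r\}$ with $r\ge3$, and $a_{ij}=-a$ for all $i\ne j$, where
$a\ge3$. The invariant form is normalized by $(\alpha_i,\alpha_i)=2$.

\begin{thm}\label{thm:fail}
There exist $\nu,\lambda\in P$ with $(\lambda,\lambda)<(\nu,\nu)$, an extremal element
$b\in\CB_0(\nu)$ of weight $\lambda$, and a monomial $Y$ defined on both $b$ and
$u_\lambda$, such that
\[
\ve_1(Yb)=a^3+a,\qquad\ve_1(Yu_\lambda)=0 .
\]
In particular, {\rm(C1)} and {\rm(C3)} both fail.
\end{thm}

\subsection{A finite criterion for extremality.}
Extremality is an infinite set of conditions. The next lemma reduces it to a finite
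one in our example. We use the notation of \S\ref{subsec:prof}.

\begin{dfn}
A profile of weight $\mu$ is \emph{$i$-descending} if $\ve_i=0$ and, for every $j\ne i$
and every entry $\en j{H_k}$,
\[
H_k+(a-1)\,n_i(k)\ge0,\qquad \mu_j+(a-1)\mu_i\ge0 .
\]
It is \emph{$i$-ascending} if $\vp_i=0$ and, for every $j\ne i$ and every entry
$\en j{H_k}$,
\[
H_k-\mu_j+(a-1)(p_i(k)-\mu_i)\ge0,\qquad-\mu_j-(a-1)\mu_i\ge0 .
\]
In each case the second inequality is required for all $j\ne i$, whether or not the
color $j$ occurs.
\end{dfn}

\begin{lem}\label{lem:desc}
If $Q$ is $i$-descending, then $S_iQ$ is $j$-descending for all $j\ne i$. The same holds
with ``ascending'' in place of ``descending''.
\end{lem}

\begin{proof}
Primes will refer to $S_iQ$. The function $n_i(k)$ is weakly increasing in $k$, and
$0\le n_i(k)\le\mu_i$. By \eqref{eq:S}, each entry of color $j\ne i$ has
\[
H_k'=H_k+a\,n_i(k)\ge n_i(k).
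\]
Likewise $\mu_j'=\mu_j+a\mu_i\ge\mu_i$. Hence $\ve_j(S_iQ)=0$, and $n_j'(k)\ge n_i(k)$
for all $k$. An entry of color $i$ has $H_k'\ge-n_i(k)\ge-n_j'(k)$, and
$\mu_i'=-\mu_i\ge-\mu_j'$. All heights and weight coordinates of the other colors are
nonnegative. Thus $S_iQ$ is $j$-descending.

For the ascending case, reverse the profile, subtract $\mu_j$ from each height of color
$j$, and negate the weight. This operation interchanges $e_i$ with $f_i$, and ascending
with descending.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fail}.}
We display only the first three coordinates of a weight. Let $b$ be the profile $Q_0$
below. Its weight $\lambda$ has the displayed coordinates, and $\lambda_j=\lambda_1$ for
$j\ge4$. Put $Q_1=S_2Q_0$, $Q_2=S_3Q_1$ and $Q_3=S_3Q_0$. Formula \eqref{eq:S} gives:
\[
\begin{array}{l|l|l}
&\text{profile}&\text{weight}\\ \hline
Q_0&\en3{-a}\,\en20\,\en1{a^2-a-1}&(a^3+2a^2+a-1,\ a+1,\ -a^2-3a-2)\\
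Q_1&\en3{-a}\,\en2{-a-1}\,\en1{2a^2-1}&(a^3+3a^2+2a-1,\ -a-1,\ -2a-2)\\
Q_2&\en2{-a^2-a-1}\,\en1{a^2-1}\,\en3a&(a^3+a^2-1,\ -2a^2-3a-1,\ 2a+2)\\
Q_3&\en2{-a^2}\,\en1{-a-1}\,\en3a&(-a^2-a-1,\ -a^3-3a^2-a+1,\ a^2+3a+2)
\end{array}
\]
In all four weights, the coordinates with index $j\ge4$ equal the first coordinate.

\smallskip\noindent\textbf{Step 1: $b$ is extremal.}
Each $Q_k$ satisfies $\ve_i\vp_i=0$ for all $i$, by inspection. Next we check six
descending and ascending conditions. An inequality in their definition is automatic
when its first part ($H_k$, $\mu_j$, $H_k-\mu_j$ or $-\mu_j$) is nonnegative. The table
gives the smallest of the remaining left-hand sides.
\[
\begin{array}{l|l|l}
\text{condition}&\text{entries}&\text{weight}\\ \hline
Q_0\text{ is $1$-descending}&a^3-2a^2-a+1&a^4+a^3-2a^2-5a-1\\
Q_1\text{ is $1$-descending}&2a^3-2a^2-2a&a^4+2a^3-a^2-5a-1\\
Q_2\text{ is $1$-descending}&a^3-2a^2-2a&a^4-3a^2-4a\\
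Q_2\text{ is $2$-ascending}&a^2-2a&a^3-2a\\
Q_3\text{ is $1$-ascending}&a^3-2a^2-2a-2&a^3-a^2-3a-3\\
Q_3\text{ is $2$-ascending}&a^4+a^3-2a^2-4a-1&a^4+2a^3-3a^2-5a-1
\end{array}
\]
All of these are positive for $a\ge3$.

Let $j\ge4$. There are no entries of color $j$, and $\mu_j=\mu_1$. Hence $n_j\ge n_1$
and $p_j\ge p_1$. So $Q_0,Q_1,Q_2$ are $j$-descending and $Q_3$ is $j$-ascending.

Consider a sequence of operators $S_i$, with no two consecutive ones equal, applied to
$b$. Either it stays among $Q_0,\dots,Q_3$, or it leaves them through a descending or
ascending color. In the second case Lemma~\ref{lem:desc} applies at every later step.
In both cases $\ve_i\vp_i=0$ throughout, for all $i$. Thus $b$ is extremal.

\smallskip\noindent\textbf{Step 2: $b$ lies in some $\CB_0(\nu)$.}
Let $Y$ be the monomial which acts on elements of weight $\lambda$ as
$S_2S_3S_1S_3f_2$. The next table shows its successive effect on $b$.
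\[
\begin{array}{l|l|l}
&\text{profile}&\text{weight}\\ \hline
f_2&\en3{-a}\,\en2{-1}\,\en1{a^2-1}&(a^3+2a^2+2a-1,\ a-1,\ -a^2-2a-2)\\
S_3&\en2{-a^2-1}\,\en1{-1}\,\en3a&(-1,\ -a^3-2a^2-a-1,\ a^2+2a+2)\\
S_1&\en2{-a^2-1}\,\en10\,\en30&(1,\ -a^3-2a^2-2a-1,\ a^2+a+2)\\
S_3&\en2{-a^2-1}\,\en10&(a^3+a^2+2a+1,\ -a^2-1,\ -a^2-a-2)\\
S_2&\en1{-a^3-a}&(a^2+a+1,\ a^2+1,\ -a^3-a^2-2a-2)
\end{array}
\]
Hence $\ve_1(Yb)=a^3+a$ and $\vp_1(Yb)=a^3+a^2+2a+1$. The profile $e_1^{a^3+a}Yb$ is
empty, so it is $u_\nu$ for some $\nu\in P$. Thus $b\in\CB_0(\nu)$.

The operator $f_2$ lowered the norm of the weight by $2a$. The operators $S_i$ preserve
the norm, and $e_1^{a^3+a}$ raised it by $2\ve_1(Yb)\vp_1(Yb)$. Therefore
\[
(\nu,\nu)-(\lambda,\lambda)=2(a^3+a)(a^3+a^2+2a+1)-2a>0 .
\]

\smallskip\noindent\textbf{Step 3: the effect of $Y$ on $u_\lambda$.}
The weights are the same as in Step 2. With $N=a^2+a+2$, the successive profiles are
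\begin{gather*}
\en2{-1},\qquad\en2{-1}\,\en30,\qquad\en2{-1}\,\en30\,\en10,\\
\en2{-1}\,\en3{-N}\,\en1{aN},\qquad\en3{-N-a}\,\en1{aN-a}\,\en21 .
\end{gather*}
In the last one, the height of color $1$ and the first coordinate of the weight are
both positive. Hence $\ve_1(Yu_\lambda)=0$.

It follows that no crystal embedding sends $u_\lambda$ to $b$, so (C1) fails. Since
$\lambda\notin W\nu$, (C3) fails for $\CB_0(\nu)$. \qed

\begin{rem}
For $r=a=3$ we obtain $\lambda=(47,4,-20)$ and $\nu=(73,-80,-134)$. In general,
Corollary~\ref{cor:straight} maps $b$ to an extremal LS path of shape $\nu$ which is not
equivalent to $u_\lambda$. By (c), $b$ also occurs in $\CB(\xi)\otimes\CB(-\eta)$
whenever $\xi-\eta=\nu$. So in higher rank the components of such a product cannot be
counted by their extremal elements, and the map in Theorem~\ref{thm:PW} is not well
defined.
\end{rem}

\section{Proof of Theorem~\ref{thm:comp}.}\label{sec:proof}

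We return to an arbitrary symmetrizable $\Fg$. Root operators do not preserve the
relation $\ge$ in any evident way. We construct a weaker relation which they do
preserve.

\subsection{A positive family of linear forms.}
Let $\Fg'$ be the Kac--Moody algebra with the transposed Cartan matrix. It has generators
$E_i,F_i,K_i$ with $[E_i,F_j]=\delta_{ij}K_i$ and $[K_i,F_j]=-a_{ji}F_j$. For
$\omega\in\BZ_{\ge0}^I$, let $V_\omega$ be the irreducible $\Fg'$-module with highest
weight vector $v$, where $K_iv=\omega_iv$. For a word $\bi$, put
$F_\bi=F_{i_1}\cdots F_{i_n}$.

Let $\CS$ be the set of simple graded modules, up to isomorphism and shift, over the
complex quiver Hecke algebras of $\Fg'$ \cite{KL,R}. For $L\in\CS$, put
$c_L(\bi)=\dim e(i_n,\dots,i_1)L\in\BZ_{\ge0}$. We use the following facts.
\begin{itemize}
\item[(K1)] The support of $c_L$ is a nonempty set of rearrangements of one word. For
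each $j$ there is an $L$ with support $\{(j)\}$. Reversing words permutes the functions
$c_L$ \cite{KL}.
\item[(K2)] Let $\CS_\omega\subset\CS$ consist of the modules over the cyclotomic
quotients for $\omega$. Each $L\in\CS$ lies in $\CS_\omega$ for all sufficiently large
$\omega$. For $L\in\CS_\omega$ there is a linear form $\langle L,\cdot\rangle$ on
$V_\omega$ with $\langle L,F_\bi v\rangle=c_L(\bi)$. The form
$\langle L,E_i\,\cdot\rangle$ is a finite linear combination of the forms
$\langle L',\cdot\rangle$, $L'\in\CS_\omega$, with coefficients in $\BZ_{\ge0}$.
\end{itemize}
Fact (K2) is the categorification theorem of Kang and Kashiwara \cite{KK} at $q=1$.
Indeed, $V_\omega$ is the Grothendieck group of projective modules, and
$\langle L,\cdot\rangle$ is the multiplicity of the projective cover of $L$. The
operator $E_i$ is induced by a functor which preserves projectives.

For a path $\pi$ and $L\in\CS$, put
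\[
\Phi_L(\pi)=\min\{m_\bi(\pi)\mid c_L(\bi)>0\}.
\]

\subsection{Lifting of the root operators.}
Let $H=(H_j)_{j\in I}$ be continuous functions on $[0,1]$. In the product of the weight
spaces of $V_\omega$, put
\[
\Psi(H)=\sum_{\bi}\Bigl(\int_{0\le t_1\le\cdots\le t_n\le1}
e^{-H_{i_1}(t_1)-\cdots-H_{i_n}(t_n)}\,dt_1\cdots dt_n\Bigr)F_\bi v .
\]
The next identity is the geometric form of the root operators; compare
\cite{BK,BBO,Ch}.

\begin{lem}\label{lem:lift}
Let $i\in I$ and $A>0$. Put $z(t)=\log\bigl(1+A\int_0^te^{-H_i(s)}ds\bigr)$ and
$\widetilde H_j=H_j+a_{ji}z$. Then
\[
\exp(AE_i)\Psi(H)=e^{\omega_iz(1)}\Psi(\widetilde H).
\]
\end{lem}

\begin{proof}
Fix $N$. Divide $V_\omega$ by the span of those $F_\bi v$ in which more than $N$ letters
differ from $i$. The quotient is finite-dimensional, and $E_i$, $K_i$ and all $F_j$ act
on it. It suffices to prove the identity in these quotients.

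Put $M(t)=\sum_je^{-H_j(t)}F_j$, and let $B(t)$ solve $B'=BM$ with $B(0)=1$. Then
$\Psi(H)=B(1)v$. Define $\widetilde M$ and $\widetilde B$ in the same way from
$\widetilde H$. Put
\[
y=Ae^{-z},\qquad g=\exp(zK_i)\exp(yE_i),
\]
so that $z'=ye^{-H_i}$ and $y'=-yz'$. Since $E_i$ commutes with $F_j$ for $j\ne i$, we
find
\[
g^{-1}\widetilde Mg=M-z'K_i-yz'E_i,\qquad g^{-1}g'=z'K_i+yz'E_i .
\]
Hence $\widetilde Bg$ and $\exp(AE_i)B$ both solve $G'=GM$ with $G(0)=\exp(AE_i)$, and
so they are equal. Applying them to $v$ at $t=1$ gives the lemma.
\end{proof}

\begin{prop}\label{prop:rec}
Let $L\in\CS_\omega$ and $i\in I$. There is a finite set $D\subset\BZ_{\ge0}\times\CS$
such that, for every path $\pi$ and every $c$ with $0\le c\le\ve_i(\pi)$,
\[
\Phi_L(e_i^c\pi)=\omega_ic+\min_{(k,L')\in D}\bigl\{\Phi_{L'}(\pi)+k(\ve_i(\pi)-c)\bigr\}.
\]
\end{prop}

\begin{proof}
By (K2), we can write
\[
\langle L,E_i^k\,\cdot\rangle=\sum_{L'}d_{k,L'}\langle L',\cdot\rangle,\qquad d_{k,L'}\ge0 .
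\]
Let $D$ be the set of pairs with $d_{k,L'}>0$. It is finite, because the $i$-strings of
weights of $V_\omega$ are finite, and it does not depend on $\pi$.

For $\hbar>0$, apply Lemma~\ref{lem:lift} to $H=H^\pi/\hbar$ and
$A=e^{(c-\ve_i(\pi))/\hbar}$. Pairing with $L$ gives
\begin{equation}\label{eq:hbar}
\sum_{(k,L')\in D}\frac{d_{k,L'}}{k!}\,A^k\,\langle L',\Psi(H)\rangle
=e^{\omega_iz(1)}\langle L,\Psi(\widetilde H)\rangle .
\end{equation}

Let $\hbar\to0$. By Laplace's method, $\hbar z(t)$ tends pointwise to the coefficient of
$\alpha_i$ in \eqref{eq:e}. The functions $\hbar z$ are increasing and their limit is
continuous, so the convergence is uniform. Hence $\hbar z(1)\to c$, and
$\hbar\widetilde H$ tends uniformly to the height functions of $e_i^c\pi$. Since the
numbers $c_L(\bi)$ are nonnegative, Laplace's method also gives
\[
-\hbar\log\langle L',\Psi(H)\rangle\to\Phi_{L'}(\pi),\qquad
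-\hbar\log\langle L,\Psi(\widetilde H)\rangle\to\Phi_L(e_i^c\pi).
\]
All terms in \eqref{eq:hbar} are positive, so no cancellation occurs. Applying
$-\hbar\log$ to \eqref{eq:hbar} and passing to the limit proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Write $\pi\succeq\pi'$ if $\pi(1)=\pi'(1)$ and $\Phi_L(\pi)\ge\Phi_L(\pi')$ for all
$L\in\CS$. Clearly $\pi\ge\pi'$ implies $\pi\succeq\pi'$. By (K1), $-\ve_j$ is one of
the functions $\Phi_L$. So $\pi\succeq\pi'$ implies $\ve_j(\pi)\le\ve_j(\pi')$ for all
$j$.

Suppose that $\pi\succeq\pi'$ and $\ve_i(\pi)=\ve_i(\pi')$. Then
Proposition~\ref{prop:rec} gives $e_i\pi\succeq e_i\pi'$ whenever these paths are
defined.

If $\bi^{\rm rev}$ denotes the reversed word, then
\[
m_\bi(\pi^\vee)=m_{\bi^{\rm rev}}(\pi)-\sum_kH^\pi_{i_k}(1).
\]
By (K1), duality therefore preserves $\succeq$. Moreover,
$\ve_i(\pi^\vee)=\vp_i(\pi)=\vp_i(\pi')=\ve_i(\pi'^\vee)$. Hence also
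$f_i\pi\succeq f_i\pi'$ whenever these paths are defined.

Induction on the length of $X$ now gives $X\pi\succeq X\pi'$, and so
$\ve_j(X\pi)\le\ve_j(X\pi')$ for all $j$.
\end{proof}

\end{document}
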